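\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\parindent 0pc
\parskip 6pt

\title[Symmetry by the second derivative test]{Symmetry for semilinear
elliptic equations with singular nonlinearities by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Canino, Grandinetti and Sciunzi on the
symmetry and monotonicity of positive solutions of $-\Delta u=u^{-\gamma}+f(u)$
with zero Dirichlet data. An explicit polynomial barrier travels with the
moving plane, and a first contact with it is ruled out by the second derivative
test. No maximum principle in small domains, strong maximum principle, Hopf
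lemma or Sobolev space is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^N$ be a bounded smooth domain and let $\gamma>0$.
This note concerns the symmetry of the solutions
$u\in C(\overline\Omega)\cap C^2(\Omega)$ of
\begin{equation}\label{problem}
\begin{cases}
-\Delta u=\dfrac{1}{u^\gamma}+f(u) & \text{in $\Omega$,}\\
u>0 & \text{in $\Omega$,}\\
u=0 & \text{on $\partial\Omega$,}
\end{cases}
\end{equation}
under the hypothesis of \cite{CGS}:
\begin{itemize}
\item[$(H_p)$] $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz,
non-decreasing, and positive on $(0,\infty)$.
\end{itemize}

Singular problems of this kind go back to \cite{CRT,Stuart}. Their solutions
need not lie in $H^1_0(\Omega)$, see \cite{LM}, and the nonlinearity is
unbounded near zero. Hence the symmetry theorems of Gidas, Ni and Nirenberg
\cite{GNN} and of Berestycki and Nirenberg \cite{BN}, which rest on the moving
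plane method of Alexandrov and Serrin \cite{A,S}, do not apply as stated.

Canino, Grandinetti and Sciunzi \cite{CGS} obtained symmetry by subtracting
from $u$ the solution of the problem with $f=0$, following \cite{CD}, and
moving planes separately for the two parts of $u$. Canino, Montoro and Sciunzi
\cite{CMS} worked with $u$ itself, using the monotonicity of $s^{-\gamma}$, a
boundary estimate and suitable test functions. Esposito, Farina and Sciunzi
\cite{EFS} treated general nonlinearities that are Lipschitz from above, by
means of capacitary cut-off functions. For classical solutions one can also
insert this one-sided Lipschitz bound directly into the proof in \cite{BN},
and this is the shortest earlier route that we know. All these arguments
require:
\begin{itemize}
\item[-] a weak comparison principle in sets of small measure, derived from the
Poincar\'e inequality or the Alexandrov--Bakelman--Pucci estimate;
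\item[-] the strong maximum principle;
\item[-] one step to start the plane, and another to move it on by removing a
large compact set from the cap.
\end{itemize}
We replace the three by a single use of the fact that $\Delta\geq0$ at an
interior minimum.

As usual, $\Omega$ is called \emph{strictly convex in the direction}
$\nu\in S^{N-1}$ if every open segment parallel to $\nu$ with endpoints in
$\overline\Omega$ is contained in $\Omega$. We prove the main theorem of
\cite{CGS}, with strict monotonicity.

\begin{thm}\label{main}
Assume $(H_p)$, and let $\Omega$ be strictly convex in the direction $\nu$ and
symmetric about the hyperplane $T_0^\nu=\{x\cdot\nu=0\}$. Then every solution
$u\in C(\overline\Omega)\cap C^2(\Omega)$ of \eqref{problem} is symmetric about
$T_0^\nu$ and strictly increasing in the direction $\nu$ in
$\Omega\cap\{x\cdot\nu<0\}$. If $\Omega$ is a ball of radius $R$, then $u$ is
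radial and $\frac{\partial u}{\partial r}(r)<0$ for $0<r<R$.
\end{thm}

The proof is organized as follows.
\begin{itemize}
\item[(i)] In Section \ref{barrier} we write down a convex polynomial $\psi$ of
the distance to the plane, negative near the plane and positive farther away.
\item[(ii)] In Section \ref{symmetry} we show that the difference between the
reflection of $u$ and $u$ stays above a small multiple of $\psi$ while the plane
moves. A first contact is not on the plane, because $\psi(0)<0$. It is not on
$\partial\Omega$, because the multiple is small. It is not in the interior,
because $\psi''$ is large.
\item[(iii)] Theorem \ref{main} is deduced in Section \ref{conclusion}.
\end{itemize}

The ingredients have well-known ancestors. The reflections are those of
\cite{A,S,GNN}, and the one-sided bound \eqref{oneside} is the one used in
\cite{CMS,EFS}. The quadratic term of $\psi$ is the classical barrier for narrow
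domains, see \cite{BN}, and its high power plays the part of the exponential in
Hopf's proof of the strong maximum principle, see \cite[Chapter 3]{GT}. First
contact arguments for a function of two points are familiar from parabolic
equations, see for instance \cite{AC}; here the position of the plane acts as
time. What we have not found elsewhere is the use of one sign-changing barrier,
attached to the plane, for the whole procedure. None of the results just cited
is used below.

\section{Notations}

We choose coordinates in which $\nu=e_1$, and write
\[
\Omega_\lambda=\{x\in\Omega: x_1<\lambda\},\qquad
x^\lambda=(2\lambda-x_1,x_2,\dots,x_N).
\]
If $x\in\overline\Omega$ and $x_1<\lambda<0$, then $x^\lambda$ lies strictly
between $x$ and its mirror image $x^0\in\overline\Omega$. So, by strict
convexity,
\begin{equation}\label{inside}
x^\lambda\in\Omega\qquad\text{if $x\in\overline\Omega$ and $x_1<\lambda<0$.}
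\end{equation}
Let $u$ be as in Theorem \ref{main}. Put
\[
g(s)=s^{-\gamma}+f(s),\qquad M=\max_{\overline\Omega}u,\qquad
d=\max_{\overline\Omega}|x_1|,
\]
and let $L>0$ be a Lipschitz constant of $f$ on $[0,M]$. The function $g$ is
Lipschitz on $[c,M]$ for each $c\in(0,M)$ and, since $s^{-\gamma}$ decreases,
\begin{equation}\label{oneside}
g(a)-g(b)\leq L(a-b)\qquad\text{for $0<b\leq a\leq M$.}
\end{equation}

\section{The barrier}\label{barrier}

\begin{lem}\label{lem}
Let $C>0$ and $0<\tau\leq d$, with $L\tau^2<1$. If $k\geq2$ is an integer with
$k(k-1)\geq 2Cd^2$, then
\[
\psi(t)=(t/\tau)^2+(t/\tau)^k-2
\]
satisfies
\begin{itemize}
\item[$a)$] $\psi<0$ and $\psi''>L|\psi|$ on $[0,\tau)$;
\item[$b)$] $\psi\geq0$ and $\psi''>C\psi$ on $[\tau,d]$.
\end{itemize}
\end{lem}

\begin{proof}
On $[0,\tau)$ we have $-2\leq\psi<0$ and $\psi''\geq2/\tau^2>2L$. On $[\tau,d]$
we have $0\leq\psi<2(t/\tau)^k$ and
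$\psi''>k(k-1)\,t^{-2}(t/\tau)^k\geq 2C(t/\tau)^k$.
\end{proof}

\section{Symmetry}\label{symmetry}

\begin{prop}\label{prop}
If $\mu<0$ and $z\in\Omega_\mu$, then $u(z)<u(z^\mu)$.
\end{prop}

\begin{proof}
Fix $\tau\in(0,\mu-z_1]$ with $L\tau^2<1$, and consider the compact set
\[
E=\{(x,\lambda): x\in\overline\Omega,\ x_1\leq\lambda\leq\mu\},
\]
on which $0\leq\lambda-x_1\leq d$. By \eqref{inside}, the function
$u(x^\lambda)$ is defined and continuous on $E$, and positive where
$x_1<\lambda$. Hence there is $c>0$ such that
\begin{equation}\label{lower}
u(x^\lambda)\geq2c\qquad\text{if $(x,\lambda)\in E$ and $\lambda-x_1\geq\tau$.}
\end{equation}
Let $C>0$ be a Lipschitz constant of $g$ on $[c,M]$, take $\psi$ from Lemma
\ref{lem}, and choose $\varepsilon>0$ with $\varepsilon\psi\leq c$ on $[0,d]$.
We claim that
\[
\Phi(x,\lambda):=u(x^\lambda)-u(x)-\varepsilon\,\psi(\lambda-x_1)>0
\qquad\text{on $E$.}
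\]
Since $\psi(\mu-z_1)\geq0$, the claim at $(z,\mu)$ gives the proposition.

Suppose the claim fails, and pick a point $(p,\lambda)$ of the compact set
$\{\Phi\leq0\}\subset E$ with $\lambda$ least. Then $p_1<\lambda$, because
$\Phi=2\varepsilon$ where $x_1=\lambda$. If $x\in\overline\Omega$ and
$x_1<\lambda$, then $\Phi(x,s)>0$ for $x_1\leq s<\lambda$, and so
$\Phi(x,\lambda)\geq0$. Thus $\Phi(\cdot,\lambda)$ attains its minimum over
$\overline\Omega\cap\{x_1<\lambda\}$ at $p$, and this minimum is zero. Writing
$a=u(p)$, $b=u(p^\lambda)>0$ and $t=\lambda-p_1$, we therefore have
\[
b-a=\varepsilon\psi(t).
\]
If $t<\tau$, then $a>b>0$, and \eqref{oneside} and $a)$ give
\[
g(a)-g(b)\leq L\varepsilon|\psi(t)|<\varepsilon\psi''(t).
\]
If $t\geq\tau$, then $b\geq a\geq 2c-c=c$ by \eqref{lower} and the choice of
$\varepsilon$, and $b)$ gives
\[
g(a)-g(b)\leq C\varepsilon\psi(t)<\varepsilon\psi''(t).
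\]
In both cases $u(p)=a>0$, so $p$ belongs to the open set $\Omega_\lambda$. Also
$p^\lambda\in\Omega$. The equation at $p$ and at $p^\lambda$ now yields
\[
\Delta_x\Phi(p,\lambda)=g(a)-g(b)-\varepsilon\psi''(t)<0,
\]
which is impossible at an interior minimum.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}

Letting $\mu\to0^-$ in Proposition \ref{prop}, we get $u(x)\leq u(x^0)$ for
$x\in\Omega_0$. The function $x\mapsto u(x^0)$ also solves \eqref{problem}, so
the opposite inequality holds too, and $u$ is symmetric. If $x,y\in\Omega$ lie
on a line parallel to $e_1$ and $x_1<y_1\leq0$, then $y=x^\mu$ with
$\mu=(x_1+y_1)/2<0$. Hence $u(x)<u(y)$.

If $\Omega$ is a ball $B_R$, then $u$ is symmetric about every hyperplane
through the centre, that is, $u$ is radial. For $0<r<R$ the divergence theorem
gives
\[
|\partial B_r|\,\frac{\partial u}{\partial r}(r)=\int_{B_r}\Delta u\,dx
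=-\int_{B_r}g(u)\,dx<0 .
\]
This completes the proof.\qed

\begin{rem}
We did not use the smoothness of $\partial\Omega$ or the monotonicity of $f$.
The proof applies to $-\Delta u=g(u)$ whenever $g$ is locally Lipschitz on
$(0,\infty)$ and satisfies \eqref{oneside}; the sign of $g$ enters only in the
last display. This covers $g(s)=s^{-\gamma}+s^q$ for all $q>0$, including $q<1$,
since $g'$ is bounded above on $(0,M]$. The strict convexity assumed in
\cite{CGS} is used, through \eqref{inside}. For domains that are only convex in
the direction $\nu$ we refer to \cite{CMS}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} A.~D. Alexandrov, \emph{A characteristic property of spheres},
Ann. Mat. Pura Appl. (4) \textbf{58} (1962), 303--315.

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Lipschitz bounds for solutions
of quasilinear parabolic equations in one space variable}, J. Differential
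Equations \textbf{246} (2009), 4268--4283.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving
planes and the sliding method}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{22}
(1991), 1--37.

\bibitem{CD} A. Canino and M. Degiovanni, \emph{A variational approach to a
class of singular semilinear elliptic equations}, J. Convex Anal. \textbf{11}
(2004), 147--162.

\bibitem{CGS} A. Canino, M. Grandinetti and B. Sciunzi, \emph{Symmetry of
solutions of some semilinear elliptic equations with singular nonlinearities},
J. Differential Equations \textbf{255} (2013), 4437--4447; arXiv:1303.2106.

\bibitem{CMS} A. Canino, L. Montoro and B. Sciunzi, \emph{The moving plane
method for singular semilinear elliptic problems}, Nonlinear Anal. \textbf{156}
(2017), 61--69; arXiv:1607.08395.

\bibitem{CRT} M.~G. Crandall, P.~H. Rabinowitz and L. Tartar, \emph{On a
Dirichlet problem with a singular nonlinearity}, Comm. Partial Differential
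Equations \textbf{2} (1977), 193--222.

\bibitem{EFS} F. Esposito, A. Farina and B. Sciunzi, \emph{Qualitative
properties of singular solutions to semilinear elliptic problems},
J. Differential Equations \textbf{265} (2018), 1962--1983; arXiv:1802.02809.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related
properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979),
209--243.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{LM} A.~C. Lazer and P.~J. McKenna, \emph{On a singular nonlinear
elliptic boundary-value problem}, Proc. Amer. Math. Soc. \textbf{111} (1991),
721--730.

\bibitem{S} J. Serrin, \emph{A symmetry problem in potential theory},
Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\bibitem{Stuart} C.~A. Stuart, \emph{Existence and approximation of solutions of
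non-linear elliptic equations}, Math. Z. \textbf{147} (1976), 53--63.

\end{thebibliography}

\end{document}
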